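\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\d{\,\mathrm d}
\def\div{\operatorname{div}}

\begin{document}

\title{Central limit theorem for deterministic mean-field systems with discontinuous interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a functional central limit theorem (CLT) for the empirical measure of a noiseless system of particles in mean-field interaction, with independent and identically distributed initial states, when the interaction kernel is allowed to jump across hypersurfaces. Earlier CLTs without noise require the divergence of the kernel to be a function, which excludes the bounded confidence model of opinion dynamics and flocking models with velocity-dependent zones of vision. Our theorem covers these models, and also geodesic attraction on an arbitrary closed Riemannian manifold, where the kernel jumps across the cut locus. The initial density need only be bounded with compact support, and the conclusion holds for every solution of the particle system, whether or not it is unique. The main step is an asymptotic expansion of the trajectories. Its linear part contains an integral over the jump set, which we give explicitly and which can reverse the stability of the fluctuations.
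\end{abstract}

\section{Introduction}

In a mean-field system each of $N$ particles moves with the average of the velocities $K(x_i,x_j)$ that the others prescribe for it. When the starting points form a random sample from a density, the empirical measure is expected to follow a nonlocal transport equation, up to Gaussian fluctuations of order $N^{-1/2}$. We study these fluctuations when there is no noise and $K$ is discontinuous. Many standard models are of this kind. In the bounded confidence model of Hegselmann and Krause \cite{HK}, agents ignore opinions beyond a fixed distance from their own. In flocking models, an animal responds only to those in its field of vision. In consensus algorithms on a manifold \cite{TAV}, the direction from one point towards another jumps at the cut locus.

The difficulty is that the jumps act on precisely the scale of the CLT. A displacement of order $N^{-1/2}$ carries about $N^{1/2}$ partners of a given particle across the jump set, and so changes its velocity by an amount of order $N^{-1/2}$. These displacements depend on the whole sample. Moreover, trajectories may branch or slide along the jump set, so there is no smooth $N$-particle flow to differentiate.

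For smooth kernels the CLT is due to Braun and Hepp \cite{BH}; see Tanaka \cite{Tan} for an approach through trajectories, and Duerinckx \cite{Due} for quantitative versions. For discontinuous kernels the law of large numbers is known. Blondel, Hendrickx and Tsitsiklis \cite{BHT} treated bounded confidence on the line, and Hauray \cite{Hau} the one-dimensional Coulomb force. Carrillo, Choi, Hauray and Salem \cite{CCHS} and Choi and Salem \cite{CS} proved stability estimates for models with sharp zones of sensitivity. Garnier, Papanicolaou and Yang \cite{GPY} used the linearized fluctuation equation to predict the number of opinion clusters, for discontinuous as well as continuous influence functions.

The strongest CLTs for irregular kernels rest on a comparison of the joint law of the particles with a product law. Wang, Zhao and Zhu \cite{WZZ} use a uniform bound on the relative entropy, which in the absence of noise is available for kernels of bounded divergence. Duerinckx and Jabin \cite{DJ} identify the finite-dimensional distributions of the fluctuations for a large class of singular Newtonian forces. They point out that their method extends to first-order systems and to alignment models under the hypotheses of Bresch, Duerinckx and Jabin \cite{BDJ}. In the first-order case these hypotheses include a differentiable density and a locally integrable divergence, square integrable for the odd part of the kernel. If the normal component of $K$ jumps across a hypersurface, however, the divergence has a singular part. The recent method of Nguyen and Serfaty \cite{NS} concerns kernels that are smooth off the diagonal. To our knowledge, the CLT has therefore remained open even for the bounded confidence model.

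We have two aims: (i) to prove the CLT for discontinuous kernels, as a process in time and with no smoothness of the density; and (ii) to identify the contribution of the jump set to the limit. We use two existing ideas. The first is to control a discontinuous kernel by the measure of a thickened jump set, as in \cite{Hau,CCHS}. The second is to linearize only the averaged field and to treat the remainder as an empirical process, as is done for non-smooth estimating equations (Pollard \cite{Pol}). For Fr\'echet means this produces an integral over the cut locus, found by Hotz and Huckemann \cite{HH} on the circle and by Hotz, Le and Wood \cite{HLW} on compact manifolds; see also Qiu, Yao and Yu \cite{QYY}. In those problems the unknown is a single point, whereas here it is a field of $N$ coupled displacements.

Section 2 contains the statements and examples. Theorem 1 is proved in Section 3, and Proposition 1 and Theorem 2 in Section 4.

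\section{Main Results}

\subsection{Central Limit Theorem}

Let $K:\R^d\times\R^d\to\R^d$ be a Borel function, and write $B(x,r)$ for an open ball. The oscillation of $K$ at scale $r$ is
\[
\omega_r(x,y)=\operatorname{diam}K\big(B(x,r)\times B(y,r)\big).
\]
It is lower semicontinuous in $(x,y)$, and
\begin{equation}
\omega_r(x,y)\le\omega_{r+s}(x',y')\qquad\text{if }|x-x'|\le s,\ |y-y'|\le s.
\label{mono}
\end{equation}
Let $\overline K(x,y)$ be the intersection, over $r>0$, of the closed convex hulls of the sets $K(B(x,r)\times B(y,r))$.

Let $a_1,\dots,a_N$ be independent with common density $\rho_0$. By a \emph{solution} of the particle system we mean absolutely continuous paths satisfying, for almost every $t$,
\begin{equation}
\dot x_i(t)\in\frac1N\sum_{j=1}^N\overline K\big(x_i(t),x_j(t)\big),\qquad x_i(0)=a_i.
\label{system}
\end{equation}
When $K$ is bounded, solutions exist for all initial data \cite{Fil}, and they include all solutions in the sense of Carath\'eodory or Filippov. They need not be unique. Our estimates hold simultaneously for all of them, with probabilities understood as outer probabilities where necessary.

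The mean-field dynamics is
\begin{equation}
\dot X_t(a)=u_t(X_t(a)),\quad X_0(a)=a,\qquad u_t(x)=\int K(x,y)\rho_t(y)\d y,
\label{limit}
\end{equation}
where $\rho_t$ is the image of $\rho_0$ under $X_t$. We begin with the size of the error.

\begin{proposition}
Assume that (i) $K$ is bounded, and $\rho_0$ is bounded with compact support; (ii) for every ball $B$ there is a constant $L$ such that, for all $r>0$,
\begin{equation}
\sup_{x\in B}\int_B\omega_r(x,y)\d y+\sup_{y\in B}\int_B\omega_r(x,y)\d x\le Lr;
\label{osc}
\end{equation}
(iii) equation \eqref{limit} has a solution on $[0,T]$ whose densities $\rho_t$ are bounded by a constant $M$. Then, uniformly over all solutions of \eqref{system},
\[
\max_{i\le N}\,\sup_{t\le T}|x_i(t)-X_t(a_i)|=O_p(N^{-1/2}).
\]
\end{proposition}

To describe the error itself, put $H=L^2(\rho_0;\R^d)$ and
\[
\kappa_t(a,b)=K(X_t(a),X_t(b))-u_t(X_t(a)).
\]
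In \eqref{A} below we define a strongly measurable, uniformly bounded family of operators $A_t$ on $H$. Let $\psi$ be the unique solution in $L^2(\rho_0\otimes\rho_0;\R^d)$ of
\begin{equation}
\partial_t\psi_t=A_t\psi_t+\kappa_t,\qquad\psi_0=0,
\label{psi}
\end{equation}
where $A_t$ acts on the first variable. Thus $\psi_t(a,b)$ measures the influence of a particle started at $b$ on one started at $a$. Since $\kappa_t(a,\cdot)$ has mean zero under $\rho_0$, so does $\psi_t(a,\cdot)$. The linearization result is as follows.

\begin{theorem}
Under assumptions (i)--(iii) of Proposition $1$, uniformly over all solutions of \eqref{system},
\[
\frac1N\sum_{i=1}^N\,\sup_{t\le T}\Big|x_i(t)-X_t(a_i)-\frac1N\sum_{j\ne i}\psi_t(a_i,a_j)\Big|=o_p(N^{-1/2}).
\]
\end{theorem}

Let $\xi$ be the centred Gaussian field on $L^2(\rho_0)$ with $\E\,\xi(f)\xi(g)=\operatorname{Cov}(f(a_1),g(a_1))$. For a locally Lipschitz function $\varphi$, define
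\begin{equation}
I_t\varphi(b)=\varphi(X_t(b))+\int\nabla\varphi(X_t(a))\cdot\psi_t(a,b)\,\rho_0(a)\d a,
\qquad\langle\zeta_t,\varphi\rangle=\xi(I_t\varphi).
\label{zeta}
\end{equation}
The gradient is needed only almost everywhere, because $\rho_t$ is a density. The following is our main result.

\begin{theorem}
Under assumptions (i)--(iii) of Proposition $1$, take any measurable selection of solutions of \eqref{system}, and let $s>2+d/2$. Then
\[
\zeta^N_t=\sqrt N\Big(\frac1N\sum_{i=1}^N\delta_{x_i(t)}-\rho_t\Big)
\]
converges in distribution in $C([0,T];H^{-s}(\R^d))$ to the Gaussian process $\zeta$ given by \eqref{zeta}. The limit solves the linearized equation: for $\varphi\in C_c^\infty(\R^d)$,
\begin{equation}
\langle\zeta_t,\varphi\rangle=\langle\zeta_0,\varphi\rangle+\int_0^t\langle\zeta_\tau,\mathcal L_\tau\varphi\rangle\d\tau,
\label{lin}
\end{equation}
where
\[
\mathcal L_t\varphi(y)=u_t(y)\cdot\nabla\varphi(y)+\int\nabla\varphi(x)\cdot K(x,y)\rho_t(x)\d x .
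\]
\end{theorem}

\subsection{Discussion of assumptions}

Assumption (i) fixes the setting. It allows discontinuous densities, such as the uniform density on a set. It excludes unbounded singularities of $K$, which we do not treat. Periodic problems are included, by taking $K$ periodic and $\rho_0$ supported on a fundamental domain.

Assumption (ii) involves no sign condition, symmetry or potential. The next result, proved in Appendix A, shows how widely it holds.

\begin{proposition}
A bounded kernel satisfies \eqref{osc} in each of the following cases.
\begin{enumerate}
\item[$(a)$] On bounded sets, $K$ is locally Lipschitz with a uniform constant outside a closed set $\Sigma\subset\R^d\times\R^d$, and the sections $\{x=\mathrm{const}\}$ and $\{y=\mathrm{const}\}$ of the $r$-neighbourhood of $\Sigma$ have measure $O(r)$, uniformly.
\item[$(b)$] $K(x,y)=k_1(x-y)-k_2(x-y)$, where $k_1$ and $k_2$ are selections of the subdifferentials of two convex functions on $\R^d$.
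\item[$(c)$] $K(x,y)$ is the initial velocity of a minimizing geodesic $[0,1]\to\mathcal M$ from $x$ to $y$, where $\mathcal M$ is any smooth, closed, connected Riemannian manifold and \eqref{osc} is read in local coordinates.
\end{enumerate}
\end{proposition}

Assumption (iii) always holds for small $T$. By \eqref{osc}, a bounded density $\rho$ generates a velocity whose local Lipschitz constant is at most $L\|\rho\|_\infty$. If $\rho$ is the image of $\rho_0$ under a map $Y$, replacing $Y$ by $Y'$ changes this velocity by at most $L\|\rho\|_\infty\|Y-Y'\|_\infty$. Picard iteration in the uniform norm therefore gives a solution, which continues for as long as $\rho_t$ stays bounded. If $\div_xK\ge-c$ in the sense of distributions, then $\|\rho_t\|_\infty\le e^{ct}\|\rho_0\|_\infty$, and (iii) holds for every $T$.

The proofs are unchanged if a uniform error $o(N^{-1/2})$ is added to the right-hand side of \eqref{system}. In particular, the term $j=i$ may be omitted. They do not give a rate of convergence in Theorem 2.

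\subsection{The expression of $A_t$}

Fix a ball $B_0$ that contains the $(T\|K\|_\infty+1)$-neighbourhood of the support of $\rho_0$, and a concentric ball $B$ with radius larger by $2$. From now on $L$ refers to $B$. The letter $C$ denotes constants that depend only on $d$, $T$, $K$, $\rho_0$ and $M$.

By \eqref{osc}, $u_t$ is bounded and locally Lipschitz, uniformly in $t$. Hence $X_t$ is a locally bi-Lipschitz homeomorphism of $\R^d$. By Schur's test, \eqref{osc} also implies that
\begin{equation}
\text{the integral operator with kernel $\omega_r/r$ has norm at most $L$ on $L^2(B)$.}
\label{schur}
\end{equation}
For a Lipschitz vector field $g$ with compact support in $B$, put
\[
Jg(x)=-\int K(x,y)\div g(y)\d y
=\sum_{l=1}^d\lim_{\varepsilon\downarrow0}\int\frac{K(x,y+\varepsilon e_l)-K(x,y)}{\varepsilon}\,g_l(y)\d y .
\]
The numerator is bounded by $\omega_{2\varepsilon}(x,y)$, so \eqref{schur} shows that $J$ extends to a bounded operator on $L^2(B;\R^d)$. For $D\in H$, write $w=D\circ X_t^{-1}$ and define
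\begin{equation}
(A_tD)(a)=\nabla u_t(x)\,w(x)+J(\rho_tw)(x),\qquad x=X_t(a).
\label{A}
\end{equation}
Since $\rho_t\le M$, this is well defined almost everywhere and $\|A_t\|\le C$.

The operator $A_t$ is a derivative of the averaged velocity. For a map $Y:\R^d\to\R^d$, let
\[
\mathcal F(Y)(a)=\int K(Y(a),Y(b))\,\rho_0(b)\d b,
\]
so that \eqref{limit} reads $\dot X_t=\mathcal F(X_t)$. The following lemma is proved in Appendix B.

\begin{lemma}
For every $t\le T$ and every bounded Lipschitz map $D:\R^d\to\R^d$,
\[
\varepsilon^{-1}\{\mathcal F(X_t+\varepsilon D)-\mathcal F(X_t)\}\to A_tD\quad\text{in $H$, as }\varepsilon\downarrow0 .
\]
\end{lemma}

In particular $t\mapsto A_tD$ is measurable for these $D$, and hence for all $D\in H$.

Suppose now that $K(x,y)=k(x-y)$, where $k$ is Lipschitz on either side of a hypersurface $\Sigma$. Let $k^\pm$ be its one-sided values, $n$ the unit normal pointing to the positive side, and $\sigma$ the surface measure. The distributional derivative of $k$ is $\nabla k\d z+(k^+-k^-)\otimes n\d\sigma$, so \eqref{A} becomes, almost everywhere,
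\begin{equation}
\begin{split}
(A_tD)(a)={}&\int\nabla k(z)\{w(x)-w(x-z)\}\,\rho_t(x-z)\d z\\
&+\int_\Sigma(k^+-k^-)(z)\,\big\langle n(z),w(x)-w(x-z)\big\rangle\,\rho_t(x-z)\d\sigma(z).
\end{split}
\label{surface}
\end{equation}
Only the first term would be found by differentiating the particle system away from the jump set. The second counts the pairs that the displacement carries across $\Sigma$.

\subsection{Three examples}

$(a)$ \emph{Bounded confidence.} Here $k(z)=-z\,1_{\{|z|<R\}}$, and Proposition 2$(a)$ applies. The jump set is the sphere of radius $R$, on which $k^+-k^-=Rn$. As $\div k\ge-d$, Theorems 1 and 2 hold in every dimension and for every $T$.

Take the same model on the circle $\R/\mathbb Z$, with $R<1/2$ and $\rho_0=1$. Then $u_t=0$. For a non-zero integer $m$, the function $\varphi_m(x)=e^{2\pi\mathrm imx}$ is an eigenfunction of both $A_t$ and $\mathcal L_t$, with eigenvalue
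\[
\lambda_m=\Big\{\frac{\sin(2\pi mR)}{\pi m}-2R\Big\}+2R\{1-\cos(2\pi mR)\}.
\]
The two braces come from the two terms of \eqref{surface}, and \eqref{lin} gives $\E|\langle\zeta_t,\varphi_m\rangle|^2=e^{2\lambda_mt}$. The first brace is always negative, yet $\lambda_m>0$ whenever $|m|R\le1/2$. Thus the instability that starts the formation of clusters is due entirely to the surface term. This justifies, on bounded time intervals, the noiseless fluctuation equation used in \cite{GPY}.

\medskip
$(b)$ \emph{Flocking with zones of vision.} A state is now a pair $(q,v)$ of position and velocity, and
\[
K\big((q,v),(q',v')\big)=\big(v,\ (v'-v)\,1_{\{q'-q\in\Gamma(v)\}}\big),
\]
where $\Gamma(v)$ is a convex body, Lipschitz in $v$ for the Hausdorff distance. The largest speed does not increase, so we may multiply $K$ by a smooth cut-off without changing the motion on $[0,T]$. At any point within $r$ of the jump set, $q'-q$ lies within $O(r)$ of $\partial\Gamma(v)$. Proposition 2$(a)$ therefore applies, and the theorems hold for as long as the phase-space density is bounded. If $\Gamma$ is constant, this is so for all time.

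\medskip
$(c)$ \emph{Geodesic attraction.} Let $\mathcal M$ and $K$ be as in Proposition 2$(c)$, with any Borel choice of geodesic on the cut locus. The system is $\dot x_i=N^{-1}\sum_j\exp_{x_i}^{-1}(x_j)$, interpreted as in \eqref{system}.

\begin{corollary}
For every smooth, closed, connected Riemannian manifold $\mathcal M$, every bounded initial density and every $T$, the process $\zeta^N$ converges in distribution in $C([0,T];H^{-s}(\mathcal M))$, for $s$ large, to a centred Gaussian solution of \eqref{lin}.
\end{corollary}

\begin{proof}
Embed $\mathcal M$ smoothly in some $\R^d$, and let $\pi$ be the projection of a tubular neighbourhood. Let $\ell_x:T_{\pi x}\mathcal M\to\R^d$ be the horizontal lift for the normal connection. Put
\[
\widetilde K(x,y)=\chi(x)\chi(y)\,\ell_xK(\pi x,\pi y),
\]
where $\chi$ is a smooth cut-off supported in the tube and equal to $1$ on a smaller tube. Since $\pi$ is a submersion, $\widetilde K$ inherits \eqref{osc} from $K$. Lift each $a_i$ to an independent uniform point of a small normal disc.

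Horizontal transport maps normal discs isometrically. Hence every solution on $\mathcal M$ lifts to a solution for $\widetilde K$, and the lifted mean-field density stays uniform on the discs. On $\mathcal M$ we have $u_t=-\nabla\int\frac12\operatorname{dist}(\cdot,y)^2\rho_t(y)\d y$. The squared distance is uniformly semiconcave, so $\div u_t$ is bounded below by a constant depending only on $\mathcal M$. Thus (iii) holds for every $T$. Now apply Theorem 2 and the continuous map dual to $\varphi\mapsto\chi\cdot(\varphi\circ\pi)$.
\end{proof}

\section{Proof of Theorem 1}

We compare the particles with trial trajectories drawn from a finite-dimensional family. Write $P_Nf=N^{-1}\sum_jf(a_j)$ and $Pf=\int f\rho_0$, and put $r_N=N^{-3/4}$. Fix bounded Lipschitz maps $D_1,\dots,D_n:\R^d\to\R^d$, and let
\[
Z_{t,\theta}=X_t+\sum_{m=1}^n\theta_mD_m,\qquad t\le T,\quad\theta\in\R^n .
\]
Constants that may depend on $D_1,\dots,D_n$ are written $C_*$ or $c_*$; it is important that $C$ does not. For small $\theta$, the map $Z_{t,\theta}\circ X_t^{-1}$ is close to the identity in the Lipschitz norm on $B$. The image of $\rho_0$ under $Z_{t,\theta}$ is then supported in $B_0$ and has density at most $2M$. Therefore
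\begin{equation}
P\big[\omega_r(x,Z_{t,\theta}(\cdot))+\omega_r(Z_{t,\theta}(\cdot),x)\big]\le2MLr,\qquad x\in B,\ r>0 .
\label{mean}
\end{equation}

\begin{lemma}
There are events $\Omega_N$, with probability tending to $1$, on which the following hold for all $t\le T$ and $|\theta|\le N^{-1/3}$, where $Z=Z_{t,\theta}$.
\begin{enumerate}
\item[$(a)$] For all $x\in B_0$ and $r\ge r_N$,
\[
P_N\big[\omega_r(x,Z(\cdot))+\omega_r(Z(\cdot),x)\big]\le Cr .
\]
\item[$(b)$] For all $a$ in the support of $\rho_0$,
\[
\big|(P_N-P)\big[K(Z(a),Z(\cdot))-K(X_t(a),X_t(\cdot))\big]\big|\le CN^{-3/5}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The map $Z_{t,\theta}(a)$ is Lipschitz in $(t,\theta,a)$ on the relevant compact set. Hence there is a net of parameters $(t,\theta,x,a)$, of cardinality polynomial in $N$, with the following property. Passing to a nearest net point, indicated by primes, moves $x$, $Z(a)$ and $X_t(a)$ by less than $r_N$, and moves $Z(b)$ and $X_t(b)$ by less than $r_N$ for every $b$ in the support.

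Part $(a)$ is trivial for $r\ge1$, since $K$ is bounded. For a net point and $r=2^lr_N\le4$, the summands are non-negative and bounded, with mean at most $2MLr$ by \eqref{mean}. By Bernstein's inequality, their average exceeds $(2ML+1)r$ with probability at most $\exp(-Nr/C)\le\exp(-N^{1/4}/C)$. A union bound proves $(a)$ for these parameters. The general case follows from \eqref{mono} and monotonicity in $r$.

The function in $(b)$ is bounded, and its norm is at most $\omega_r(X_t(a),X_t(\cdot))$ with $r=C_*N^{-1/3}$. By \eqref{mean}, its second moment is at most $C_*N^{-1/3}$. At a net point, Bernstein's inequality bounds the probability of a deviation larger than $N^{-3/5}$ by $2d\exp(-c_*N^{2/15})$, so a union bound again applies. Passing to the net changes the function by at most
\[
\omega_{r_N}(Z'(a'),Z'(\cdot))+\omega_{r_N}(X_{t'}(a'),X_{t'}(\cdot)).
\]
The averages of this under $P$ and $P_N$ are at most $Cr_N$, by \eqref{mean} and $(a)$.
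\end{proof}

Part $(a)$ takes the place of a Lipschitz bound on $K$, at every scale above $r_N$.

\begin{lemma}
Let $\theta(t)$ be a $C^1$ path, possibly depending on the sample, with $\theta(0)=0$ and $|\theta(t)|\le N^{-1/3}$. Put
\[
z_i(t)=Z_{t,\theta(t)}(a_i),\qquad R_i=\frac1N\sum_{j=1}^NK(z_i,z_j)-\dot z_i .
\]
On $\Omega_N$, every solution of \eqref{system} satisfies
\begin{align}
\frac1N\sum_i\sup_{t\le T}|x_i-z_i|&\le Cr_N+\frac CN\sum_i\int_0^T|R_i|\d t,\label{l1}\\
\max_i\,\sup_{t\le T}|x_i-z_i|&\le Cr_N+C\int_0^T\max_i|R_i|\d t.\label{linf}
\end{align}
\end{lemma}

\begin{proof}
Let $\varrho_i(t)=r_N+\sup_{\tau\le t}|x_i(\tau)-z_i(\tau)|$. Every element of $\overline K(x_i,x_j)$ lies within $\omega_{\max(\varrho_i,\varrho_j)}(z_i,z_j)$ of $K(z_i,z_j)$. Hence, for almost every $t$,
\[
\dot\varrho_i\le|R_i|+\frac1N\sum_j\omega_{\varrho_i}(z_i,z_j)+\frac1N\sum_j\omega_{\varrho_j}(z_i,z_j).
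\]
By Lemma 2$(a)$ with $x=z_i$, the middle term is at most $C\varrho_i$. Now average over $i$, and in the last term sum over $i$ first. Lemma 2$(a)$ with $x=z_j$ bounds the result by $CN^{-1}\sum_j\varrho_j$. Gronwall's inequality gives \eqref{l1}. For \eqref{linf}, replace both radii by $\max_l\varrho_l$.
\end{proof}

\noindent\textit{Proof of Theorem} 1. Fix $\eta>0$. The derivative $\partial_t\psi$ belongs to $L^2(\mathrm dt\otimes\rho_0\otimes\rho_0)$ and has mean zero in its last variable. We can therefore find
\[
\widehat\psi_t(a,b)=\sum_{m=1}^n\beta_m(t)D_m(a)h_m(b),\qquad
\|\partial_t\widehat\psi-\partial_t\psi\|_{L^2}\le\eta,
\]
where the $\beta_m$ are $C^1$ with $\beta_m(0)=0$, the $D_m$ are bounded and Lipschitz, and the $h_m$ are bounded with $Ph_m=0$. Choose jointly measurable versions of $(A_tD_m)(a)$, and put
\[
G_t(a,b)=\sum_m\{\dot\beta_m(t)D_m(a)-\beta_m(t)(A_tD_m)(a)\}h_m(b)-\kappa_t(a,b).
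\]
Then $G$ has mean zero in $b$, and $\|G\|_{L^2}\le C\eta$ by \eqref{psi}.

Take $\theta_m(t)=\beta_m(t)P_Nh_m$, so that $\sup_t|\theta(t)|=O_p(N^{-1/2})$. With probability tending to $1$, Lemma 3 applies to this path, for which
\[
z_i(t)=X_t(a_i)+\frac1N\sum_{j=1}^N\widehat\psi_t(a_i,a_j).
\]
Define
\[
Q_t(\theta,a)=\mathcal F(Z_{t,\theta})(a)-\mathcal F(X_t)(a)-\sum_m\theta_m(A_tD_m)(a).
\]
By Lemma 2$(b)$, on $\Omega_N$ and uniformly in $i$ and $t$,
\[
\frac1N\sum_jK(z_i,z_j)=\mathcal F(Z_{t,\theta(t)})(a_i)+P_N\kappa_t(a_i,\cdot)+O(N^{-3/5}).
\]
Subtracting $\dot z_i=\mathcal F(X_t)(a_i)+\sum_m\dot\theta_mD_m(a_i)$, we obtain
\begin{equation}
R_i(t)=-P_NG_t(a_i,\cdot)+Q_t(\theta(t),a_i)+O(N^{-3/5}).
\label{residual}
\end{equation}

Given $a_i$, the terms of $P_NG_t(a_i,\cdot)$ with $j\ne i$ are independent and centred. The term $j=i$ contributes $O(N^{-1})$ in mean, for fixed $\widehat\psi$. Hence
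\begin{equation}
\E\int_0^T|P_NG_t(a_i,\cdot)|\d t\le C\eta N^{-1/2}+O(N^{-1}).
\label{G}
\end{equation}

For the second term of \eqref{residual}, we remove the dependence on $\theta(t)$ by setting
\[
q_\varepsilon(t,a)=\varepsilon^{-1}\sup_{|\theta|\le\varepsilon}|Q_t(\theta,a)| .
\]
By \eqref{mean}, the map $\theta\mapsto\mathcal F(Z_{t,\theta})(a)$ is $C_*$-Lipschitz near $0$, uniformly in $t$ and in $a$ in the support of $\rho_0$. If $\Theta$ is a finite $\gamma$-net of the unit ball of $\R^n$, it follows that, for small $\varepsilon$,
\[
q_\varepsilon(t,a)\le\sum_{\vartheta\in\Theta}\varepsilon^{-1}|Q_t(\varepsilon\vartheta,a)|
+\gamma\Big(C_*+\sum_m|(A_tD_m)(a)|\Big).
\]
Each term of the first sum is bounded in $H$, uniformly in $t$ and $\varepsilon$. By Lemma 1 and dominated convergence, it tends to $0$ in $L^1(\mathrm dt\otimes\rho_0)$. Letting $\varepsilon\downarrow0$ and then $\gamma\downarrow0$, we find that $q_\varepsilon\to0$ in $L^1(\mathrm dt\otimes\rho_0)$.

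Now take $\varepsilon=\Lambda N^{-1/2}$, with $\Lambda$ fixed. On the event $\sup_t|\theta(t)|\le\varepsilon$,
\[
\frac1N\sum_i\int_0^T|Q_t(\theta(t),a_i)|\d t\le\frac\varepsilon N\sum_i\int_0^Tq_\varepsilon(t,a_i)\d t,
\]
and the right-hand side has mean $o(N^{-1/2})$. The probability of that event is close to $1$, uniformly in $N$, when $\Lambda$ is large. So the left-hand side is $o_p(N^{-1/2})$.

Finally, bounding the supremum by the integral of the time derivative and conditioning on $a_i$,
\[
\E\sup_{t\le T}\Big|\frac1N\sum_{j\ne i}(\widehat\psi_t-\psi_t)(a_i,a_j)\Big|\le C\eta N^{-1/2},
\]
while $N^{-1}\widehat\psi_t(a_i,a_i)=O(N^{-1})$. Let $\Delta_N$ be the quantity in Theorem 1, maximized over all solutions. Combining these estimates with \eqref{l1}, \eqref{residual}, \eqref{G} and Markov's inequality gives, for each $\lambda>0$,
\[
\limsup_{N\to\infty}\mathbb P\big[\sqrt N\,\Delta_N>\lambda\big]\le C\eta/\lambda .
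\]
As $C$ does not depend on $\eta$, the theorem follows. \hfill$\square$

\section{Proof of Proposition 1 and Theorem 2}

\subsection{Proof of Proposition 1}

Apply \eqref{linf} with $\theta=0$. Then $R_i(t)=(P_N-P)K(X_t(a_i),X_t(\cdot))$. It is enough to show that $\sqrt N(P_N-P)$ is $O_p(1)$, uniformly over the coordinates of the functions $K(x,X_t(\cdot))$ with $x\in B_0$ and $t\le T$.

When $(x,t)$ is within $r$ of $(x',t')$, the corresponding functions differ by at most $\omega_{Cr}(x',X_{t'}(\cdot))$. By \eqref{mean}, this has $L^2(\rho_0)$ norm at most $Cr^{1/2}$. The class is therefore covered by $C\varepsilon^{-2(d+1)}$ brackets of size $\varepsilon$. For a uniformly bounded class with finite bracketing entropy integral, the outer expectation of the supremum of $\sqrt N|P_N-P|$ is bounded in $N$ \cite[Theorem 2.14.2]{VW}. This gives the result. \hfill$\square$

\subsection{Proof of Theorem 2}

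We first reduce $\zeta^N$ to a sum of independent terms, and then derive the equation for the limit.

\medskip
\noindent\textbf{Step 1}. \textit{Convergence in distribution.}

\smallskip
Since $s>2+d/2$, the map $e:x\mapsto\delta_x$ from $\R^d$ to $H^{-s}$ has bounded first and second derivatives. Let $w_i(t)=N^{-1}\sum_{j\ne i}\psi_t(a_i,a_j)$. Conditioning on $a_i$ shows that $\E\sup_t|w_i|^2\le C/N$. By Taylor's formula and Theorem 1, in $C([0,T];H^{-s})$,
\[
\frac1N\sum_ie(x_i(\cdot))=\frac1N\sum_ie(X_\cdot(a_i))+\frac1{N^2}\sum_{i\ne j}U(a_i,a_j)+o_p(N^{-1/2}),
\]
where $U(a,b)$ is the path $t\mapsto e'(X_t(a))\,\psi_t(a,b)$.

The kernel $U$ is square integrable with values in the separable Hilbert space $\mathbb H=H^1([0,T];H^{-s})$, which embeds continuously in $C([0,T];H^{-s})$. Put $\overline U(b)=\int U(a,b)\rho_0(a)\d a$. Then $U(a,b)-\overline U(b)$ has mean zero in each variable. The corresponding summands are orthogonal unless they involve the same two indices, so
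\[
\E\Big\|\frac1{N^2}\sum_{i\ne j}\{U(a_i,a_j)-\overline U(a_j)\}\Big\|_{\mathbb H}^2=O(N^{-2}).
\]
Consequently
\[
\zeta^N=\frac1{\sqrt N}\sum_{j=1}^N\Phi(a_j)+o_p(1),\qquad\Phi(b)=e(X_\cdot(b))-\rho_\cdot+\overline U(b).
\]
The $\Phi(a_j)$ are independent, centred and square integrable in $\mathbb H$, so the Hilbert space CLT applies. Since $\langle\Phi_t(b),\varphi\rangle=I_t\varphi(b)-PI_t\varphi$, the limit has the covariance given by \eqref{zeta}.

\medskip
\noindent\textbf{Step 2}. \textit{The linearized equation.}

\smallskip
Let $\varphi\in C_c^\infty$, and put
\[
g_t(y)=\int\nabla\varphi(x)\cdot K(x,y)\rho_t(x)\d x,
\]
so that $\mathcal L_t\varphi=u_t\cdot\nabla\varphi+g_t$. By the second bound in \eqref{osc}, $g_t$ is Lipschitz on $B$, uniformly in $t$. For Lipschitz fields $f$ with compact support in $B$, and hence for all $f\in L^2(B;\R^d)$,
\begin{equation}
\int\nabla\varphi\cdot(Jf)\,\rho_t\d x=\int\nabla g_t\cdot f\d y .
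\label{dual}
\end{equation}
Differentiate $I_t\varphi(b)$ in $t$, using \eqref{limit}, \eqref{psi} and \eqref{A}. The derivatives of $X_t$, together with the term $\nabla u_t$ in $A_t$, give $I_t(u_t\cdot\nabla\varphi)(b)$. By \eqref{dual}, the term $J$ gives
\[
\int\nabla g_t(X_t(a))\cdot\psi_t(a,b)\,\rho_0(a)\d a .
\]
The source $\kappa_t$ gives $g_t(X_t(b))$ minus a constant. Thus $\partial_tI_t\varphi=I_t\mathcal L_t\varphi$ in $L^2(\rho_0)$, up to constants. Since $\xi$ is linear and continuous and vanishes on constants, \eqref{lin} follows. \hfill$\square$

\section*{Appendix A: Proof of Proposition 2}

As $K$ is bounded, we need only consider small $r$. In case $(a)$, $\omega_r=O(r)$ outside the $2r$-neighbourhood of $\Sigma$, and $\omega_r$ is bounded inside it. This gives \eqref{osc}.

For the other two cases we use a standard estimate: a convex function $g$ of $l$ variables satisfies
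\begin{equation}
\operatorname{diam}\partial g(B(p,r))\le c\,r^{1-l}\,\Delta g(B(p,4r)),
\label{convex}
\end{equation}
where $\Delta g$ is a non-negative measure and $c$ depends only on $l$. To see this, subtract a supporting affine function, so that $g\ge0=g(p)$. The mean $m(\tau)$ of $g$ over the sphere of radius $\tau$ about $p$ is convex, with $m(0)=0$. By the divergence theorem,
\[
m(3r)\le3r\,m'(3r-)\le c\,r^{2-l}\Delta g(B(p,4r)).
\]
As $g$ is non-negative and subharmonic, its supremum over $B(p,2r)$ is at most a constant multiple of $m(3r)$. Its subgradients on $B(p,r)$ are bounded by $r^{-1}$ times this supremum, which proves \eqref{convex}. Integrating \eqref{convex} over $p$ proves case $(b)$.

In case $(c)$, let $m=\dim\mathcal M$ and $W(x,y)=\frac12\operatorname{dist}(x,y)^2$. We work in a relatively compact part $V\times V'$ of a product chart, and constants depend only on the manifold and the chart. The function $W$ is jointly semiconcave, and each minimizing geodesic gives a supergradient of $W$ whose $x$-component is minus its initial velocity, viewed as a covector; see \cite[Appendix B]{FF}. In particular, $D^2W$ is a measure. By \eqref{convex} with $l=2m$,
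\begin{equation}
\omega_r(x,y)\le Cr+Cr^{1-2m}\,|D^2W|\big(B((x,y),Cr)\big).
\label{hess}
\end{equation}

We claim that, as measures,
\begin{equation}
|D^2W|\le C\big(\mathrm{Leb}+|D_y\nabla_yW|\big).
\label{blocks}
\end{equation}
Wherever $W$ is differentiable, $(x,-\nabla_xW)$ is the image of $(y,\nabla_yW)$ under the geodesic flow at time $-1$. This map is Lipschitz on compact sets. So, for any two such points $p$ and $p'$,
\[
|\nabla_xW(p)-\nabla_xW(p')|\le C\big(|p-p'|+|\nabla_yW(p)-\nabla_yW(p')|\big).
\]
For a function $f$ of bounded variation and a coordinate direction $e$, the measures $h^{-1}|f(p+he)-f(p)|\d p$ converge weakly to $|D_ef|$ as $h\downarrow0$. It follows that
\[
|D_e\nabla_xW|\le C\big(\mathrm{Leb}+|D_e\nabla_yW|\big)
\]
for each of the $2m$ coordinate directions. Taking $e$ among the $y$-directions bounds the mixed block $D_y\nabla_xW$ by the right-hand side of \eqref{blocks}. By symmetry of the Hessian, the same bound holds for $D_x\nabla_yW$. Taking $e$ among the $x$-directions then bounds $D_x\nabla_xW$, and \eqref{blocks} follows.

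The functions $W(x,\cdot)$ are uniformly Lipschitz and semiconcave, so their Hessians have uniformly bounded mass on $V'$. By \eqref{blocks}, $|D^2W|(B(x,Cr)\times V')=O(r^m)$. Integrating \eqref{hess} over $y$ now gives $O(r+r^{1-2m}\cdot r^m\cdot r^m)=O(r)$. The integral over $x$ is treated in the same way, since $W$ is symmetric. A finite cover by charts completes the proof. \hfill$\square$

\section*{Appendix B: Proof of Lemma 1}

Put $w=D\circ X_t^{-1}$, which is bounded and Lipschitz on $B$, and let $S_\varepsilon(x)=x+\varepsilon w(x)$. For $f\in L^2(B_0)$, define
\[
T_\varepsilon f(x)=\varepsilon^{-1}\int\{K(x,S_\varepsilon y)-K(x,y)\}f(y)\d y .
\]
At $x=X_t(a)$, the difference quotient in the lemma equals
\[
\varepsilon^{-1}\{u_t(S_\varepsilon x)-u_t(x)\}+(T_\varepsilon\rho_t)(S_\varepsilon x).
\]
By Rademacher's theorem, the first term converges boundedly and almost everywhere to $\nabla u_t\,w$.

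For the second term, \eqref{schur} shows that the operators $T_\varepsilon:L^2(B_0)\to L^2(B)$ are uniformly bounded. Suppose first that $f\in C_c^\infty(B_0)$. A change of variables gives
\[
T_\varepsilon f(x)=\int K(x,y)f_\varepsilon(y)\d y,\qquad
f_\varepsilon=\varepsilon^{-1}\Big\{\Big(\frac{f}{\det\nabla S_\varepsilon}\Big)\circ S_\varepsilon^{-1}-f\Big\}.
\]
For small $\varepsilon$ the functions $f_\varepsilon$ are uniformly bounded and supported in $B$. They converge to $-\div(fw)$ as distributions, and hence weakly-$*$ in $L^\infty$. Therefore $T_\varepsilon f\to J(fw)$ pointwise and boundedly. By density, $T_\varepsilon f\to J(fw)$ in $L^2(B)$ for every $f\in L^2(B_0)$, and in particular for $f=\rho_t$.

Finally, composition with $S_\varepsilon$ is uniformly bounded from $L^2(B)$ to $L^2(B_0)$, and converges strongly to restriction. Hence $(T_\varepsilon\rho_t)\circ S_\varepsilon\to J(\rho_tw)$ in $L^2(B_0)$. Since $\rho_t\le M$, both terms converge in $L^2(\rho_t)$, which is the assertion. \hfill$\square$

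\end{document}
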